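\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Lb}[1]{\mathcal{L}_{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dB}{\dot{\mathcal{B}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}{Definition}
\newtheorem*{example}{Example}

\begin{document}

\title{Standard monomials for arbitrary line bundles on orbit closures in wonderful group compactifications}
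\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a $B\times B$-orbit closure in the wonderful compactification of an adjoint semisimple group, in any characteristic. Appel found path bases for the sections on $Z$ of the line bundles of dominant weight. We remove the hypothesis on the line bundle. One family of standard monomials contains a basis of $H^0(Z,\Lb{})$ for every $Z$ and every line bundle $\Lb{}$ on $Z$. These bases are cut out by explicit linear inequalities and are compatible with all restriction maps. The same family gives bases for all reflexive sheaves of rank one on $Z$.
\end{abstract}

\section{Introduction}

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$, with a Borel subgroup $B$, and let $X$ be the wonderful compactification of its adjoint group. The closed $G\times G$-orbit $Y\subseteq X$ is a flag variety. Standard monomial theory describes sections of line bundles on $Y$ and on its Schubert varieties by means of paths. One wants such a description on every $B\times B$-orbit closure $Z\subseteq X$.

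Chiriv\`i and Maffei \cite{CM} lifted standard monomials from $Y$ to $X$, compatibly with the $G\times G$-orbit closures. Bases compatible with the orbits of the whole group were later found for all wonderful varieties \cite{BCGM} and, by means of dual canonical bases, for embeddings of symmetric spaces \cite{BS25}. Appel \cite{Ap}, building on the work of Brion and Polo \cite{BP} on large Schubert varieties, proved that for a \emph{dominant} weight $\lambda$ a combinatorially defined part of the lifted basis restricts to a basis of $H^0(Z,\Lb\lambda)$. She also showed that the lifts can be chosen so that the remaining part vanishes on $Z$.

Her proof uses that sections on $Z$ extend to $X$. This fails for other weights, as the example in Section \ref{sec:basis} shows. Moreover, $Z$ may carry line bundles that do not extend to $X$, and Weil divisors that are not Cartier. In this paper we treat all of these.

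We regard sections as functions on the opposite big cell $\Omega\subseteq X$. Its coordinate ring will get a basis of \emph{standard monomials} $t^ny_\pi$. Here $t_1,\dots,t_l$ are equations of the boundary divisors, $n\in\N^l$, and $\pi$ runs through the limit $B_\infty$ of the sets of LS-paths of $G\times G$. A path that is standard on the Schubert variety $S(s_{i_1}\cdots s_{i_r})\subseteq Y$ has a string $(a_1,\dots,a_r)$ along this reduced word. For an arbitrary weight $\zeta$ of $G\times G$, we call the path \emph{$\zeta$-standard} there if
\begin{equation}\label{ineq}
a_d\le\Big\langle\zeta-\sum_{j>d}a_j\alpha_{i_j},\ \alpha_{i_d}^\vee\Big\rangle\qquad(1\le d\le r).
\end{equation}
Let $\hat n$ be the weight of $t^n$, and let $I$ be the set of all $i$ with $t_i|_Z\ne0$.

\begin{theorem}\label{A}
Every line bundle on $Z$ is one of the bundles $\Lb\zeta$ defined in Section \ref{sec:X}. A basis of $H^0(Z,\Lb\zeta)$ is given by the $t^ny_\pi|_Z$ such that $n\in\N^I$ and $\pi$ is $(\zeta-\hat n)$-standard on some irreducible component of $Z\cap Y$. Restriction to a smaller orbit closure sends some of these basis elements to zero and the others to distinct basis elements.
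\end{theorem}

\begin{theorem}\label{B}
Every reflexive sheaf of rank one on $Z$ has the form $\Lb\zeta(-\sum n_\Gamma\Gamma)$, with $B\times B$-stable prime divisors $\Gamma$ and $n_\Gamma\ge0$. The monomials of Theorem \ref{A} that vanish to order at least $n_\Gamma$ along each $\Gamma$ form a basis of its global sections.
\end{theorem}

In particular, for every line bundle the character of $H^0(Z,\Lb\zeta)$ is independent of $k$, and restriction from $Z$ to $Z\cap Y$ is surjective. Theorem \ref{B} is less explicit than Theorem \ref{A}, since we have no closed formula for the orders of vanishing.

The $y_\pi$ come from the dual canonical basis of $k[G]$. The main step is to show that, on each $Z$, multiplication by certain $B\times B$-eigenvectors takes standard monomials to standard monomials. This lets us move any line bundle into the range of Serre vanishing. The induction is modelled on Kashiwara's treatment of Demazure modules \cite{Ka93}. Multiplicative properties of this kind are known for quantum minors on unipotent groups, see \cite{Ki}.

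Sections \ref{sec:X}, \ref{sec:Y} and \ref{sec:can} collect what is needed about $X$, paths and canonical bases. In Section \ref{sec:mon} we prove the multiplicative property and construct the monomials. Section \ref{sec:ord} deals with orders of vanishing, and the two theorems are proved in Section \ref{sec:basis}. The last section applies the method to intersections of opposite orbit closures.

\section{Wonderful group compactifications}\label{sec:X}

Fix a maximal torus $T\subseteq B$. We write $W$ for the Weyl group, $\Lambda\supseteq\Lambda^+$ for the weights and the dominant weights, and $\alpha_i,\varpi_i$, $i\in D=\{1,\dots,l\}$, for the simple roots and fundamental weights. Put $\rho=\sum\varpi_i$ and $\N=\{0,1,\dots\}$. A subset $I\subseteq D$ determines a standard parabolic subgroup $Q_I$, its Levi subgroup $L_I$ with roots $\Phi_I$ and Weyl group $W_I$, and the set $W^I$ of minimal representatives of $W/W_I$. The longest element of $W^I$ is $w^I$.

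Put $\bG=G\times G$, and define $\bB,\bB^-,\bT,\bW$ likewise. The unipotent radicals of $\bB,\bB^-$ are $\bU,\bU^-$. The simple roots of $\bG$ are indexed by $\bD=D\sqcup D$, whose elements we call \emph{left} and \emph{right}. For $i\in\bD$, let $P_i$ be the minimal parabolic subgroup of the corresponding factor. For $\lambda\in\Lambda$ and $n\in\N^l$ put
\[
\hat\lambda=(-w_0\lambda,\lambda),\qquad \hat n=\textstyle\sum_i n_i\hat\alpha_i .
\]
On $\bG/\bB$ we have the line bundles $\Lb\zeta=\bG\times_\bB k_{-\zeta}$ and the Schubert varieties $S(w)$, $w\in\bW$.

\begin{prop}[Section 6.1 in \cite{BK}, Section 1 in \cite{Sp}]\label{basic}\
\begin{enumerate}
\item The $\bG$-orbits $X_I^\circ$ are indexed by $I\subseteq D$. Their closures $X_I$ are smooth of codimension $l-|I|$, and $Y=X_\emptyset\cong\bG/\bB$.
\item $X_I^\circ$ contains $h_I=\lim_{z\to0}\gamma(z)$, where $\gamma$ is a dominant cocharacter orthogonal exactly to the $\alpha_i$ with $i\in I$. This point is fixed by $R_u(Q_I^-)\times R_u(Q_I)$ and by the diagonal of $L_I$. The variety $X_I$ fibres over $G/Q_I^-\times G/Q_I$. The fibre $\overline{L_Ih_I}$ is the wonderful compactification of the adjoint group of $L_I$.
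\item The $\bB$-orbits are the $[I,x,w]=\bB(x,w)h_I$ with $x\in W^I$, $w\in W$. They have dimension $\ell(w_0)-\ell(x)+\ell(w)+|I|$.
\item For $\lambda\in\Lambda$ there is a unique line bundle $\Lb\lambda$ on $X$ extending $\Lb{\hat\lambda}$. It is globally generated if $\lambda$ is dominant, and $\Lb\rho$ is ample. There are invariant sections $\sigma_i$ of $\Lb{\alpha_i}$ with divisors $X_{D\setminus\{i\}}$.
\item For $\lambda\in\Lambda^+$ let $\theta_\lambda\in H^0(X,\Lb\lambda)$ be a $\bB^-$-eigenvector of weight $-\hat\lambda$, and put $\Omega=\{\theta_\rho\ne0\}$. Each $X_I\cap\Omega$ is an affine space. A cocharacter of $\bT$ contracts $\Omega$ to the unique $\bB$-fixed point of $X$.
\end{enumerate}
\end{prop}

By an \emph{orbit closure of type $I$} we mean a variety $\overline{[I,x,w]}$.

\begin{prop}[\cite{HT}; Corollaries 12 and 17 and Lemma 13 in \cite{Ap}]\label{known}
Let $Z=\overline{[I,x,w]}$.
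\begin{enumerate}
\item $Z$ is normal and Cohen--Macaulay.
\item For $J\subseteq I$, the components of $Z\cap X_J$ are the $\overline{[J,xv,wv]}$ with $v\in W_I\cap W^J$ and $\ell(wv)=\ell(w)+\ell(v)$.
\item For $\lambda\in\Lambda^+$, restriction $H^0(X,\Lb\lambda)\to H^0(Z,\Lb\lambda)$ is onto. The target has dimension $\sum_\mu\dim H^0(Z\cap Y,\Lb\mu)$, the sum being over the dominant $\mu\in\lambda-\sum_{i\in I}\N\alpha_i$.
\end{enumerate}
\end{prop}

All orbit closures are compatibly Frobenius split in positive characteristic \cite[Section 7]{HT}. Hence scheme-theoretic intersections of closed $\bB$-stable subsets are reduced in every characteristic \cite[1.2.1, 1.6.6]{BK}.

We note a consequence of part 2 and the dimension formula. If $\Gamma$ is a component of $Z\cap X_J$, then every component of $\Gamma\cap Y$ is a component of $Z\cap Y$, and it lies in no other component of $Z\cap X_J$.

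The smallest orbit in $X_I^\circ$ is $O_I=[I,w^I,1]$. Since $(w^I)^{-1}Bw^I=(B\cap L_I)R_u(Q_I^-)$, we have $O_I=\dot w^Ih_IB$. Let $Z_I$ be its closure.

\begin{lemma}\label{raise}
Let $Z\ne Z_I$ be an orbit closure of type $I$ with open orbit $O$. There are $i\in\bD$ and an orbit $O'\subseteq X_I^\circ$ with closure $Z'$ such that $Z=P_iZ'$, $\dim Z'=\dim Z-1$ and $\dot s_iO'\subseteq O$.
\end{lemma}

\begin{proof}
Let $O=[I,x,w]$. If $w\ne1$, choose a right index with $s_iw<w$ and put $(x',w')=(x,s_iw)$. Otherwise choose a left index with $x<s_ix\in W^I$ and put $(x',w')=(s_ix,1)$. Let $z'=(x',w')h_I$ and $O'=\bB z'$. The root subgroup of $\alpha_i$ fixes $z'$, unless $i$ is right and $\beta=w'^{-1}\alpha_i\in\Phi_I$. In that case its orbit through $z'$ is also an orbit of the left root subgroup of the positive root $x\beta$. Thus $O'=\bT R_u(P_i\bB)z'$, which gives $\dot s_iO'\subseteq O$. The rest follows from the dimension formula.
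\end{proof}

Put $\Lambda_I=\hat\Lambda\oplus\bigoplus_{j\notin I}\mathbb Z(0,\varpi_j)$. For $\zeta\in\Lambda_I$ we extend $\Lb\zeta$ from $Y$ to $X_I$, as the product of a bundle $\Lb\lambda$ and a pull-back from $G/Q_I$. It has a trivialization on $X_I\cap\Omega$, unique up to a scalar. Every nonempty closed $\bB$-stable set contains the fixed point and so meets $\Omega$. For closed $\bB$-stable $Z\subseteq X_I$ we may therefore regard
\[
H^0(Z,\Lb\zeta)\subseteq k[Z\cap\Omega].
\]

\begin{lemma}\label{pic}
Every line bundle $\mathcal M$ on an orbit closure $Z$ of type $I$ is isomorphic to $\Lb\zeta|_Z$ for some $\zeta\in\Lambda_I$.
\end{lemma}

\begin{proof}
The irreducible $\bB$-stable curves in $X$ are the Schubert curves of $Y$. For $i\in I$, Proposition \ref{known} and Lemma \ref{raise} give $Z\supseteq Z_{\{i\}}$. The latter is a plane in a copy of $\overline{PGL_2}=\mathbb P^3$, and it contains $S(w_0s_iw_0,1)$ and $S(1,s_i)$ as lines. So $\mathcal M$ has the same degree on these two curves. These equalities of degrees are the equations defining $\Lambda_I$. Hence some $\mathcal M\otimes\Lb\zeta^{-1}$ has degree zero on all $\bB$-stable curves in $Z$. Every effective cycle on $Z$ is rationally equivalent to an effective $\bB$-stable one \cite{Hi}, so this bundle is numerically trivial.

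The ring $k[Z\cap\Omega]$ is a normal positively graded domain. Its Picard group is thus trivial and its units are constant. Therefore $\Pic Z$ embeds in the free abelian group on the components of $Z\setminus\Omega$. It follows that the divisible group $\Pic^0Z$ vanishes. A numerically trivial bundle is then torsion, hence trivial.
\end{proof}

\section{Standard monomials for $G/B\times G/B$}\label{sec:Y}

Let $B_\infty$ be Kashiwara's crystal $B(\infty)$ for $\bG$, with highest element $\pi_0$. It is the increasing union of the highest weight crystals $B_\eta$, for dominant weights $\eta$ of $\bG$. We identify $B_\eta$ with the set of LS-paths of shape $\eta$ \cite{Ka96} and call all elements of $B_\infty$ paths. Let $\{p_\pi\mid\pi\in B_\infty\}$ be the dual canonical basis of $k[\bU^-]=k[Y\cap\Omega]$.

Fix $w\in\bW$ and a reduced word $(i_1,\dots,i_r)$ for it. A path $\pi$ is \emph{standard on $S(w)$} if it has the form $\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_r}^{a_r}\pi_0$. For an LS-path this means that the initial direction is at most $w$ \cite{Li94}. We may then take
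\[
a_d=\varepsilon_{i_d}\big(\tilde e_{i_{d-1}}^{a_{d-1}}\cdots\tilde e_{i_1}^{a_1}\pi\big).
\]
This sequence is the \emph{string} $a(\pi)$. A path is standard on a union of Schubert varieties if it is standard on one of them.

\begin{prop}[\cite{Ka93}, Section 2 in \cite{Ca}, Proposition 1.5 in \cite{Li98}]\label{flag}
Let $S=S(w)$.
\begin{enumerate}
\item The $p_\pi$ with $\pi$ standard on $S$ restrict to a basis of $k[S\cap\Omega]$. The others vanish on $S$.
\item If $\pi$ is standard on $S$, the lexicographically greatest term of the polynomial $p_\pi(x_{-i_1}(z_1)\cdots x_{-i_r}(z_r))$ is $z^{a(\pi)}$. Here $x_{-i}$ parametrizes the root subgroup of $-\alpha_i$.
\item For dominant $\eta$, the $p_\pi$ with $\pi\in B_\eta$ standard on $S$ form a basis of $H^0(S,\Lb\eta)$. The same holds for unions of Schubert varieties. A path that is standard on $S$ lies in $B_\eta$ if and only if its string satisfies \eqref{ineq} with $\zeta=\eta$.
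\end{enumerate}
\end{prop}

\begin{defi}
Let $\zeta$ be any weight of $\bG$. A path is \emph{$\zeta$-standard on $S(w)$} if it is standard on $S(w)$ and its string satisfies \eqref{ineq}.
\end{defi}

Proposition \ref{criterion} will show that this does not depend on the reduced word. The path in $B_\eta$ of extremal weight $w\eta$ has the string $a_d=\langle s_{i_{d+1}}\cdots s_{i_r}\eta,\alpha_{i_d}^\vee\rangle$. For this path and $\zeta=\eta$, all the inequalities \eqref{ineq} are equalities.

\section{The dual canonical basis of $H^0(X,\Lb\lambda)$}\label{sec:can}

In this section and the next, $\lambda,\mu,\nu$ are dominant. We follow the conventions of \cite{Lu93}. Let $\A=\mathbb Z[q,q^{-1}]$, and let $\dot\U$ be the modified quantum group of $G$ over $\mathbb Q(q)$, with idempotents $1_\chi$. Its canonical basis is a disjoint union $\dB=\bigsqcup_\mu\dB[\mu]$. We label the parts so that $\dB[\mu]$ belongs to the simple module of \emph{lowest} weight $-\mu$. Let $N_\lambda$ be the quotient algebra of $\dot\U$ with basis
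\[
C_\lambda=\bigsqcup_{\mu\le\lambda}\dB[\mu].
\]
For $C\subseteq C_\lambda$ we write $kC$ for the specialization of $\A C$ to $k$ at $q=1$.

For $i\in\bD$, let $E_i,F_i$ act on $N_\lambda$ by multiplication on the side to which $i$ belongs, and give $1_\chi N_\lambda1_{\chi'}$ the weight $(\chi,-\chi')$. This is an action of the quantum group of $\bG$. Let $\U_i$ be the quantum $\mathfrak{sl}_2$ attached to $i$.

\begin{prop}[Chapters 25--29 in \cite{Lu93}, Sections 3 and 4 in \cite{Ka94}, \cite{Lu09}]\label{can}\
\begin{enumerate}
\item $(N_\lambda,C_\lambda)$ is a based $\U_i$-module for each $i\in\bD$. The subset $\dB[\lambda]$ is the canonical basis of a simple submodule of highest weight $\hat\lambda$.
\item The union of the dual spaces $(kC_\lambda)^*$ is $k[G]$. Its multiplication is dual to the coproduct $\Delta:N_{\lambda+\nu}\to N_\lambda\otimes N_\nu$. Evaluation is a homomorphism from $G$ to the units of $kC_\lambda$.
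\item $\dB$ is stable under the anti-automorphism $\iota$ fixing all $E_j,F_j$, and under the automorphism $\omega$ exchanging $E_j$ and $F_j$. Both send $1_\chi$ to $1_{-\chi}$.
\item The element of $\dB$ attached to a weight $\chi$ and canonical basis elements $b\in\U^+$, $b'\in\U^-$ equals $bb'1_\chi$ plus an $\A$-combination of such products $b_1b_1'1_\chi$ in which the weight of $b_1'$ exceeds that of $b'$ by a nonzero sum of simple roots.
\end{enumerate}
\end{prop}

Restriction to the open orbit embeds $H^0(X,\Lb\lambda)$ in $k[G]$. We normalize these embeddings so that they respect products and send each $\sigma_i$ to $1$. The $\bG$-module $H^0(X,\Lb\lambda)$ has a filtration with quotients $H^0(Y,\Lb\mu)$, $\mu\le\lambda$ \cite{CM}. So it has the same character as $(kC_\lambda)^*$. This is also the character of the largest submodule of $k[G]$ whose weights occur in it \cite[II.4.20 and Chapter II.A]{Ja03}. Hence
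\[
H^0(X,\Lb\lambda)=(kC_\lambda)^*,
\]
and we write $c^*$, $c\in C_\lambda$, for the dual basis. For $\mu\le\lambda$, the inclusion of the corresponding spaces is multiplication by a monomial in the $\sigma_i$. We take $\theta_\lambda$ in the dual basis. By part 1, an element $c\in\dB[\mu]$ corresponds to a path $\pi\in B_{\hat\mu}$, and $c^*/\theta_\mu$ restricts to $p_\pi$ on $Y\cap\Omega$.

The maps $\iota$ and $\omega$ induce automorphisms of $X$ that permute the dual bases. The first exchanges left and right, and the second exchanges $\bB$ and $\bB^-$.

For left $i$, the map $\Delta_i=\Delta$ is a homomorphism of $\U_i$-modules. For right $i$ the same holds for $\Delta_i=\overline\Delta$, obtained by replacing $q$ with $q^{-1}$ in the matrix of $\Delta$. This is immediate from $\Delta E=E\otimes1+K\otimes E$ and $\Delta F=F\otimes K^{-1}+1\otimes F$.

Call a linear map between spaces with bases \emph{monomial} if it sends each basis element to a basis element or to zero, and no two to the same basis element. Composites, transposes and specializations of monomial maps are monomial. Parts 1 and 2 of the next lemma are due to Kashiwara \cite{Ka93}.

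\begin{lemma}\label{sl2}
Let $(N,C)$ be a based $\U_i$-module, and let $C'\subseteq C$ span an $E_i$-stable subspace. Let $\F_iC'$ be the union of the crystal strings meeting $C'$.
\begin{enumerate}
\item If $c\in C$ and $E_ic=0$, the nonzero $F_i^{(n)}c$ form the crystal string of $c$. The same holds with $E_i$ and $F_i$ exchanged.
\item The top of each crystal string in $\F_iC'$ lies in $C'$, and $\sum_nF_i^{(n)}\A C'=\A\,\F_iC'$.
\item Let $\psi$ be a $\U_i$-homomorphism from $N$ to a based module. If $\psi$ is monomial on $C'$, then it is monomial on $\F_iC'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following principle. A bar-invariant element of $\A C$ that lies in the crystal lattice and is congruent modulo $q^{-1}$ to $c\in C\cup\{0\}$ equals $c$. It gives part 1, because $F_i^{(n)}c=\tilde f_i^nc$ when $E_ic=0$, and likewise for $E_i^{(n)}c$ when $F_ic=0$.

For part 2, take $c\in C'$ of maximal weight. Then $E_ic=0$. By part 1, the crystal string of $c$ lies in $\sum F_i^{(n)}\A C'$ and spans a submodule. The quotient is based, and we conclude by induction on $\dim N$.

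For part 3 we may assume $\F_iC'=C$. By part 2, $\psi$ commutes with the bar involutions and preserves the $\A$-forms. The lattice of $N$ is generated by the $\tilde f_i^nc$, where $c\in C'$ runs through the tops. As $\psi$ commutes with $\tilde f_i$, it preserves the lattices. By the principle, $\psi$ sends the $n$-th element below $c$ to the $n$-th element below $\psi(c)$, or to zero if $\psi(c)=0$. Since $\psi$ commutes with $\tilde e_i$, the nonzero $\psi(c)$ are tops, and they are distinct.
\end{proof}

Call $C\subseteq C_\lambda$ \emph{closed} if its span in $N_\lambda$ is stable under all $E_j$, $j\in\bD$. For $j\ne i$ the operators $E_j$ and $F_i$ commute. So Lemma \ref{sl2} gives, for closed $C$:
\begin{equation}\label{dem}
\text{$\F_iC$ is closed, and $k\F_iC$ is the $P_i$-module generated by $kC$.}
\end{equation}

Let $e_I\in N_\lambda$ be the sum of the $1_\chi$ with $\chi\in-\lambda+\sum_{i\in I}\N\alpha_i$. We have $\Delta e_I=e_I\otimes e_I$. The morphism $X\to\mathbb P(kC_\lambda)$ sends $\gamma(z)$ to the line through $\sum z^{\langle\chi,\gamma\rangle}1_\chi$. Hence it sends $h_I$ to the line through $e_I$.

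\begin{lemma}\label{tau}
There are monomial injections $\tau:e_IN_\lambda\to N_\lambda$ with $\Delta\tau=(\tau\otimes\tau)\Delta$ that specialize, on each weight space and up to sign, to left multiplication by $\dot w^I$. If $C$ is closed, then $\tau(C\cap e_IN_\lambda)$ is closed, and its span over $k$ is $\dot w^Ie_I\,kC$.
\end{lemma}

\begin{proof}
Write $w^I=s_{j_r}\cdots s_{j_1}$, reduced. Let $1_\chi$ occur in $e_I$, and put $\chi_d=s_{j_{d-1}}\cdots s_{j_1}\chi$ and $m_d=-\langle\chi_d,\alpha_{j_d}^\vee\rangle$. The weight $\chi_d-\alpha_{j_d}$ is conjugate to $\chi-\beta$ for a positive root $\beta\notin\Phi_I$, so it is not a left weight of $N_\lambda$. Thus $F_{j_d}1_{\chi_d}N_\lambda=0$. On $1_\chi N_\lambda$ define $\tau$ as left multiplication by $E_{j_r}^{(m_r)}\cdots E_{j_1}^{(m_1)}$. It is a monomial injection by Lemma \ref{sl2}(1), and it has the stated specialization. If $v,v'$ are killed by $F$ and have weights $-a,-b$, then $E^{(a+b)}(v\otimes v')=E^{(a)}v\otimes E^{(b)}v'$. This proves $\Delta\tau=(\tau\otimes\tau)\Delta$.

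Let $C$ be closed. The span of $C\cap e_IN_\lambda$ is stable under the right $E_j$, which commute with $\tau$, and under the left $E_j$ with $j\in I$. On each weight space $\tau$ is a nonzero multiple of the braid operator $T_{w^I}$. For $j\in I$ the root $w^I\alpha_j=\alpha_{j'}$ is simple, so $T_{w^I}(E_j)=E_{j'}$ \cite[8.20]{Ja96}. The image is therefore stable under these left $E_{j'}$. Its left weights lie in $-w_0\lambda-\sum_{j\in I}\N\alpha_{j'}$, so the other left operators $E_j$ kill it.
\end{proof}

\section{Standard monomials for $X$}\label{sec:mon}

Let $Z$ be an orbit closure of type $I$ with open orbit $O$. By Proposition \ref{known}, $H^0(Z,\Lb\lambda)^*$ is the subspace of $kC_\lambda$ spanned by the cone over the image of $Z$.

\begin{prop}\label{CZ}
There are closed sets $C_\lambda(Z)\subseteq C_\lambda$ with $kC_\lambda(Z)=H^0(Z,\Lb\lambda)^*$. Their spans $N_\lambda(Z)\subseteq N_\lambda$ satisfy
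\[
\Delta N_{\lambda+\nu}(Z)\subseteq N_\lambda(Z)\otimes N_\nu(Z).
\]
\end{prop}

\begin{proof}
Let $C_\lambda^+$ consist of the nonzero elements $b1_\chi$ of $N_\lambda$, with $b$ in the canonical basis of $\U^+$. This is a closed subset of $C_\lambda$, and $kC_\lambda^+$ is the span of the image of $B$. Since $O_I=\dot w^Ih_IB$, Lemma \ref{tau} shows that $C_\lambda(Z_I)=\tau(C_\lambda^+\cap e_IN_\lambda)$ has all the required properties.

If $Z=P_iZ'$ as in Lemma \ref{raise}, put $C_\lambda(Z)=\F_iC_\lambda(Z')$ and use \eqref{dem}. The displayed inclusion holds for $\Delta$ if and only if it holds for $\overline\Delta$. It passes from $Z'$ to $Z$ because $\Delta_i$ is a $\U_i$-homomorphism.
\end{proof}

\begin{cor}\label{which}
Let $c\in\dB[\mu]\subseteq C_\lambda$ correspond to the path $\pi$. Then $c\in C_\lambda(Z)$ if and only if $\lambda-\mu\in\sum_{i\in I}\N\alpha_i$ and $\pi$ is standard on $Z\cap Y$.
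\end{cor}

\begin{proof}
By Proposition \ref{CZ}, $c\in C_\lambda(Z)$ means $c^*|_Z\ne0$. So the conditions are sufficient. By Propositions \ref{known}(3) and \ref{flag}(3), exactly $\dim H^0(Z,\Lb\lambda)$ elements satisfy them.
\end{proof}

Call $u=c^*\in H^0(X,\Lb\nu)$ \emph{extremal} if the weight $\xi$ of $c$ lies in $\bW\hat\nu$. Such a weight has multiplicity one. We also write $u$ for the coordinate of $c$ on $N_\nu$.

\begin{lemma}\label{eigen}
For extremal $u$ the following are equivalent.
\begin{enumerate}
\item[(a)] $u$ has no zero on $O$.
\item[(b)] $u|_{Z\cap Y}$ is nonzero and $\bU$-invariant.
\item[(c)] $u|_Z\ne0$, and $u$ vanishes on $E_iN_\nu(Z)$ for all $i\in\bD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). A function on $\bU$ without zeros is constant, so $u|_Z$ is $\bU$-invariant. It is nonzero on $Z\cap Y$ by Corollary \ref{which}. This is (b).

Assume (b). We must show that $u(E_ic')=0$ for $c'\in C_\nu(Z)$ of weight $\xi-\alpha_i$. One of the two components of this weight is extremal, so $c'\in\dB[\nu]$. By Corollary \ref{which}, $c'\in C_\nu(S)$ for a component $S$ of $Z\cap Y$. If $u|_S$ were nonzero, it would span the $\bU$-invariants of $H^0(S,\Lb\nu)$. Then $\xi$ would be the lowest weight of the Demazure module $kC_\nu(S)$, which is impossible. Hence $u$ vanishes on $N_\nu(S)$, and this space contains $E_ic'$.

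Finally, (c) implies that $u|_Z$ is a nonzero $\bB$-eigenvector, which gives (a).
\end{proof}

For a component $S=S(w)$ of $Z\cap Y$, let $u_S\in H^0(X,\Lb\rho)$ be the extremal section with $\xi=w\hat\rho$. It is $\bU$-invariant on $S$ and vanishes on every Schubert variety not containing $S$. By the lemma it has no zero on $O$.

\begin{prop}\label{mult}
If $u\in H^0(X,\Lb\nu)$ is extremal and has no zero on $O$, then multiplication by $u$ is a monomial injection $H^0(Z,\Lb\lambda)\to H^0(Z,\Lb{\lambda+\nu})$.
\end{prop}

\begin{proof}
The map is injective because $Z$ is integral. We prove by induction on $\dim Z$ that $(1\otimes u)\Delta$ is monomial on $C_{\lambda+\nu}(Z)$. This assertion does not change if $\Delta$ is replaced by $\overline\Delta$.

Let $Z=Z_I$. Since $u$ does not vanish at $\dot w^Ih_I$, it is dual to some $\tau(1_\eta)$. For $b\in\U^+$, the terms of $\Delta(b1_\chi)$ whose second factor has degree zero are the $b1_{\chi-\eta'}\otimes1_{\eta'}$. Lemma \ref{tau} gives
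\[
(1\otimes u)\Delta\,\tau(b1_\chi)=\tau(b1_{\chi-\eta}),
\]
and this is a monomial map.

Now let $Z=P_iZ'$ as in Lemma \ref{raise}, and let $u=c^*$ with $c$ of weight $\xi$. In the $P_i$-module $H^0(Z,\Lb\nu)$ the vector $u$ is $\bU$-invariant of weight $-\xi$. So $m=-\langle\xi,\alpha_i^\vee\rangle\ge0$. Let $c'\in C_\nu$ have weight $s_i\xi$ and put $u'=c'^*$. As $\dot s_iO'\subseteq O$, the section $u'$ has no zero on $O'$. Moreover $E_ic'=0$, and $F_i^{(m)}c'=c$ by Lemma \ref{sl2}(1).

Let $V$ be the simple $\U_i$-module of highest weight $m$, with basis $v_n=F_i^{(n)}v_0$. The weight spaces of $N_\nu$ on the line $\xi+\mathbb Z\alpha_i$ form a direct summand containing $V$ exactly once. Let $\kappa:N_\nu\to V$ be the projection onto this copy, with $\kappa(c')=v_0$. Then $v_0^*\kappa=u'$ and $v_m^*\kappa=u$. By Lemma \ref{eigen}, $u'$ vanishes on $E_iN_\nu(Z')$. Since $E_i^nv_n$ is a nonzero multiple of $v_0$, it follows that
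\[
\kappa(N_\nu(Z'))\subseteq\mathbb Q(q)v_0 .
\]

By \cite[27.3.2]{Lu93}, $N_\lambda\otimes V$ is a based $\U_i$-module. Its basis elements $b\diamond v_n$, $b\in C_\lambda$, are congruent to $b\otimes v_n$ modulo $\sum_{j<n}N_\lambda\otimes v_j$. In particular $b\diamond v_0=b\otimes v_0$, and $1\otimes v_m^*$ is monomial. Consider the $\U_i$-homomorphism $\psi=(1\otimes\kappa)\Delta_i$. By Proposition \ref{CZ},
\[
\psi(x)=(1\otimes u')\Delta_i(x)\otimes v_0\qquad\text{for }x\in N_{\lambda+\nu}(Z').
\]
So $\psi$ is monomial on $C_{\lambda+\nu}(Z')$ by induction, and on $C_{\lambda+\nu}(Z)$ by Lemma \ref{sl2}(3). The same then holds for $(1\otimes v_m^*)\psi=(1\otimes u)\Delta_i$.
\end{proof}

Take $Z=X$ and apply $\omega$. We find that multiplication by $\theta_\nu$ is a monomial injection $H^0(X,\Lb\mu)\to H^0(X,\Lb{\mu+\nu})$. In particular $\theta_\mu\theta_\nu=\theta_{\mu+\nu}$. We extend $\theta$ multiplicatively to all weights and use it to trivialize the line bundles of $X$ on $\Omega$.

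If $c\in\dB[\mu]$ has the path $\pi$, restriction to $Y$ shows that $c^*\theta_\nu$ is dual to the element of $\dB[\mu+\nu]$ with the same path. So the following does not depend on $\mu$.

\begin{defi}
For $c\in\dB[\mu]$ with path $\pi$ put $y_\pi=c^*/\theta_\mu$, and put $t_i=\sigma_i/\theta_{\alpha_i}$. The functions $t^ny_\pi$ on $\Omega$, with $n\in\N^l$ and $\pi\in B_\infty$, are the \emph{standard monomials}. Such a monomial is \emph{standard on $Z$} if $n\in\N^I$ and $\pi$ is standard on $Z\cap Y$.
\end{defi}

The dual basis of $H^0(X,\Lb\lambda)$ consists of the $t^ny_\pi$ with $\hat\lambda-\hat n$ dominant and $\pi\in B_{\hat\lambda-\hat n}$. Since $k[Z\cap\Omega]$ is the union of the spaces $H^0(Z,\Lb{m\rho})$, the results of this section give the following.

\begin{cor}\label{cell}
The monomials that are standard on $Z$ form a basis of $k[Z\cap\Omega]$, and the others vanish on $Z$. For each component $S$ of $Z\cap Y$, multiplication by $u_S$ is a monomial injection of $k[Z\cap\Omega]$ into itself. \qed
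\end{cor}

We call a subspace of $k[Z\cap\Omega]$ \emph{monomial} if it is spanned by a part of this basis. Intersections of monomial subspaces are monomial, and so are their inverse images under monomial maps.

\section{Orders of vanishing}\label{sec:ord}

\begin{prop}\label{order}
Let $Z$ be an orbit closure of type $I$, let $\Gamma\subset Z$ be a $\bB$-stable prime divisor, and let $n\ge1$. Then $\{f\in k[Z\cap\Omega]\mid\ord_\Gamma f\ge n\}$ is a monomial subspace.
\end{prop}

\begin{proof}
Suppose first that $\Gamma$ does not meet $X_I^\circ$. Then it is a component of the reduced divisor of $\sigma_j|_Z$ for some $j\in I$. Choose a component $S$ of $\Gamma\cap Y$. It is a component of $Z\cap Y$ and lies in no other component $\Gamma'$ of that divisor. Thus $u_S$ is nonzero on $\Gamma$ and vanishes on each $\Gamma'\cap Y$. By Corollary \ref{which} it vanishes on each $\Gamma'$. Since $Z$ is normal,
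\[
\ord_\Gamma f\ge n\iff u_S^nf\in t_j^n\,k[Z\cap\Omega].
\]
The claim follows from Corollary \ref{cell}.

Now suppose that $\Gamma$ meets $X_I^\circ$. Iterating Lemma \ref{raise} gives a surjective morphism
\[
\phi:P_{i_1}\times\dots\times P_{i_r}\times B\to Z\cap X_I^\circ,\qquad
(p_1,\dots,p_r,b)\mapsto p_1\cdots p_r\cdot(\dot w^Ih_Ib).
\]
It maps the complement of the divisors $H_d=\{p_d\in B\}$ into the open orbit. Because $\Gamma$ is Cartier at its generic point, some $H_d$ dominates $\Gamma$. Then $\ord_{H_d}\circ\phi^*$ is a positive multiple of $\ord_\Gamma$. It therefore suffices to show, for all $n\ge1$ and $\lambda\in\Lambda^+$, that
\[
J=\{f\in H^0(X,\Lb\lambda)\mid\ord_{H_d}\phi^*f\ge n\}
\]
is spanned by elements of the dual basis.

Using $\iota$, we may assume that $i_d$ is right. Left and right factors commute, so we may also assume that all left factors come first. Viewing $p_d,\dots,p_r$ as elements of $G$, and $f$ as a linear form on $kC_\lambda$, we have
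\[
\phi^*f=f\big(p_1\cdots p_{d-1}\cdot(\dot w^Ie_I\,b\,p_r^{-1}\cdots p_d^{-1})\big).
\]
Put $j=i_d$. A linear form on $kC_\lambda$, restricted to $P_j$, vanishes to order at least $n$ along $B$ if and only if its values at $b\,x_{-j}(z)$ are divisible by $z^n$ for all $b\in B$. This says that it annihilates
\[
M=\sum_{a<n}kC_\lambda^+F_j^{(a)}.
\]
By Proposition \ref{can}(4), the module $\sum_{a<n}\A C_\lambda^+F_j^{(a)}$ is spanned by a subset of $C_\lambda$. The commutation relations show that this subset is closed. The annihilator of $J$ is the span of
\[
P_{i_1}\cdots P_{i_{d-1}}\cdot\big(\dot w^Ie_I\,P_{i_r}\cdots P_{i_{d+1}}M\big),
\]
where the inner factors act by left multiplication. Apply \eqref{dem} to the inner factors, then Lemma \ref{tau}, then \eqref{dem} to the outer factors. This shows that the annihilator is $kC$ for a closed set $C$.
\end{proof}

\section{A basis for $H^0(Z,\Lb\zeta)$}\label{sec:basis}

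Let $Z$ be an orbit closure of type $I$ and $\zeta\in\Lambda_I$. Suppose $s\in H^0(Z,\Lb\eta)$ is a nonzero $\bB$-eigenvector. All components of its divisor meet $\Omega$, so $s$ is invertible at the generic points of $Z\setminus\Omega$. By normality, for $f\in k[Z\cap\Omega]$,
\begin{equation}\label{shift}
f\in H^0(Z,\Lb\zeta)\iff sf\in H^0(Z,\Lb{\zeta+\eta}).
\end{equation}

\begin{prop}\label{span}
$H^0(Z,\Lb\zeta)$ is a monomial subspace of $k[Z\cap\Omega]$.
\end{prop}

\begin{proof}
First let $Z=X_I$. The trivialization of $\Lb\zeta$ has its divisor supported on the zero set of $\theta_\rho$. For large $m$, the space $H^0(X_I,\Lb\zeta)$ therefore consists of the sections of $\Lb{m\rho}$ vanishing to prescribed orders along certain $\bB^-$-stable prime divisors. By Proposition \ref{order}, transported by $\omega$, it is spanned by elements of the dual basis. These are standard monomials.

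For general $Z$, Serre vanishing shows that $H^0(Z,\Lb{\zeta+m\hat\rho})$ is the image of $H^0(X_I,\Lb{\zeta+m\hat\rho})$ for large $m$. So it is monomial. Now apply \eqref{shift} with $s=u_S^m$, for any component $S$ of $Z\cap Y$, and use Corollary \ref{cell}.
\end{proof}

\begin{prop}\label{criterion}
Let $\pi$ be standard on a component $S$ of $Z\cap Y$. Then $y_\pi\in H^0(Z,\Lb\zeta)$ if and only if $\pi$ is $\zeta$-standard on $S$.
\end{prop}

\begin{proof}
Choose $m$ so large that $\eta=\zeta+m\hat\rho$ is dominant and $H^0(Z,\Lb\eta)\to H^0(S,\Lb\eta)$ is onto. On $Z$ the product $u_S^my_\pi$ is a standard monomial, and it does not vanish on $S$. So it equals $y_{\pi'}$ for some $\pi'$ that is standard on $S$. We obtain
\begin{align*}
y_\pi\in H^0(Z,\Lb\zeta)&\iff y_{\pi'}\in H^0(Z,\Lb\eta)\\
&\iff p_{\pi'}\in H^0(S,\Lb\eta)\\
&\iff\text{$\pi'$ is $\eta$-standard on $S$.}
\end{align*}
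The first step is \eqref{shift}. The second follows from Proposition \ref{span} and the surjectivity. The third is Proposition \ref{flag}(3).

Write $S=S(w)$, and let $\pi_w\in B_{\hat\rho}$ have weight $w\hat\rho$. On $S$ we have $p_{\pi'}=p_{\pi_w}^mp_\pi$. Comparing leading terms by Proposition \ref{flag}(2) gives $a(\pi')=a(\pi)+m\,a(\pi_w)$. The string $a(\pi_w)$ satisfies \eqref{ineq} for the weight $\hat\rho$ with equality throughout. Hence the inequalities for $(\pi',\eta)$ are the same as those for $(\pi,\zeta)$.
\end{proof}

\begin{defi}
The monomial $t^ny_\pi$ is \emph{$\zeta$-standard on $Z$} if $n\in\N^I$ and $\pi$ is $(\zeta-\hat n)$-standard on some component of $Z\cap Y$.
\end{defi}

By Proposition \ref{criterion}, the condition on $\pi$ then holds for every component on which $\pi$ is standard.

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion is Lemma \ref{pic}. By Proposition \ref{span}, it remains to decide which monomials standard on $Z$ are sections. By \eqref{shift} with $s=\prod\sigma_i^{n_i}$, we have $t^ny_\pi\in H^0(Z,\Lb\zeta)$ if and only if $y_\pi\in H^0(Z,\Lb{\zeta-\hat n})$. By Proposition \ref{criterion}, this means that $t^ny_\pi$ is $\zeta$-standard on $Z$.

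Let $Z'\subseteq Z$ be an orbit closure. A basis element that is not standard on $Z'$ vanishes there by Corollary \ref{cell}. One that is standard on $Z'$ restricts to a section on $Z'$, and so belongs to the basis for $Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mathcal M$ be reflexive of rank one. For large $m$ the sheaf $\Lb{m\rho}\otimes\mathcal M^\vee$ has a nonzero section. Its divisor is linearly equivalent to an effective $\bB$-stable divisor \cite{Hi}. This proves the first assertion. The second follows from Theorem \ref{A} and Proposition \ref{order}.
\end{proof}

\begin{cor}\label{union}
Let $Z'\subseteq X_I$ be any closed $\bB$-stable subset, with its reduced structure. A basis of $H^0(Z',\Lb\zeta)$ is given by the monomials that are standard on at least one component of $Z'$, and $\zeta$-standard on every component on which they are standard.
\end{cor}

\begin{proof}
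By Corollary \ref{cell}, the monomials that are standard on some component form a basis of $k[Z'\cap\Omega]$. Intersections of closed $\bB$-stable subsets are reduced, and all their components meet $\Omega$. So sections on the components of $Z'$ glue as soon as they agree on $\Omega$. A function on $Z'\cap\Omega$ is thus a section if and only if it is one on each component, and Theorem \ref{A} applies.
\end{proof}

\begin{cor}
For every orbit closure $Z$ of type $I$, every $\zeta\in\Lambda_I$ and every $J\subseteq I$, restriction $H^0(Z,\Lb\zeta)\to H^0(Z\cap X_J,\Lb\zeta)$ is surjective. Moreover
\[
\ch H^0(Z,\Lb\zeta)=\sum_{n\in\N^I}\ch H^0(Z\cap Y,\Lb{\zeta-\hat n}),
\]
and this $\bT$-character does not depend on $k$.
\end{cor}

\begin{proof}
If $\Gamma$ is a component of $Z\cap X_J$, the components of $\Gamma\cap Y$ are components of $Z\cap Y$. So a monomial that is $\zeta$-standard on $\Gamma$ is $\zeta$-standard on $Z$. This gives the surjectivity. For the rest, compare Theorem \ref{A} with Corollary \ref{union} for $Z\cap Y$. As a section of $\Lb\zeta$, the monomial $t^ny_\pi$ has weight $-\zeta+\hat n+\sum_da_d\alpha_{i_d}$.
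\end{proof}

\begin{example}
Let $G=SL_3$, $I=\{1\}$ and $Z=\overline{[I,w^I,s_2]}$. Then $Z\cap Y=S(s_2,s_2)\cup S(1,s_2s_1)$. Let $\lambda=a\varpi_1+b\varpi_2$ with $a\ge0$. For $t_1^ny_\pi$, the conditions on the strings $(a_1,a_2)\in\N^2$ are
\begin{align*}
&a_1\le a-2n,\quad a_2\le b+n&&\text{on the first component,}\\
&a_2\le a-2n,\quad a_1\le b+n+a_2&&\text{on the second.}
\end{align*}
The string $(0,c)$ on the first component and the string $(c,0)$ on the second belong to the same path. Counting gives
\[
\dim H^0(Z,\Lb\lambda)=\sum_{j=0}^a(a-j+1)\max(0,b+j+1).
\]
For $\lambda=\varpi_1-\varpi_2$ this equals $1$, while $H^0(X,\Lb\lambda)=0$.
\end{example}

\section{Opposite orbit closures}

Let $Z$ be an orbit closure of type $I$, let $Z^-$ be the closure of a $\bB^-$-orbit in $X_I^\circ$, and let $R=Z\cap Z^-$ as a scheme. For $I=\emptyset$ these are the Richardson varieties of $Y$. For $I=D$ the underlying sets are the closures of the double Bruhat cells, whose geometry is studied in \cite{BS26}. Fix a component $S$ of $Z\cap Y$ and put $u=u_S$.

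\begin{prop}
Let $\lambda\in\Lambda$ be arbitrary and let $m$ be large. The nonzero restrictions $c^*|_R$, $c\in C_{\lambda+m\rho}$, form a basis of $H^0(R,\Lb{\lambda+m\rho})$. The section $u$ is not a zero divisor on $R$, and those quotients of these basis elements by $u^m$ that are regular form a basis of $H^0(R,\Lb\lambda)$.
\end{prop}

\begin{proof}
By Serre vanishing, $H^0(R,\Lb{\lambda+m\rho})$ is the quotient of $H^0(X,\Lb{\lambda+m\rho})$ by the sum of the kernels of restriction to $Z$ and to $Z^-$. Both kernels are spanned by elements of the dual basis, by Proposition \ref{CZ} and the symmetry $\omega$. This proves the first assertion.

Let $\Sigma$ consist of the $u_{S'}$ for all components $S'$ of $Z\cap Y$, together with their analogues for $Z^-$. Since $\bB^-\bB$ is dense in $\bG$, Kleiman's theorem shows that a $\bB$-stable and a $\bB^-$-stable subvariety of $X_J^\circ$ intersect properly. Put $d=\dim Z+\dim Z^--\dim X_I$. By Proposition \ref{known}(2),
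\[
\dim(R\cap X_J^\circ)\le d-|I\setminus J|.
\]
So $R$ is a proper intersection of Cohen--Macaulay subvarieties of the smooth variety $X_I$. Hence it is Cohen--Macaulay of pure dimension $d$, or empty.

The same count shows that the zero set in $R$ of any $u'\in\Sigma$ has dimension at most $d-1$. Thus $u'$ is not a zero divisor. The common zeros of the $u_{S'}$ contain no component of any $Z\cap X_J$, and likewise for $Z^-$. So the common zero set of $\Sigma$ in $R$ has dimension at most $d-2$. Consequently $f\in H^0(R,\Lb{\lambda+m\rho})$ is divisible by $u^m$ if and only if
\[
u'^mf\in u^mH^0(R,\Lb{\lambda+m\rho})\qquad\text{for all }u'\in\Sigma .
\]
By Proposition \ref{mult} and its image under $\omega$, multiplication by each $u'^m$ is a monomial injection from $H^0(R,\Lb{\lambda+m\rho})$ to $H^0(R,\Lb{\lambda+2m\rho})$. The sections divisible by $u^m$ are therefore spanned by a part of the basis.
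\end{proof}

\end{document}
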